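\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\mem}{\mathrm{mem}}
\newcommand{\gfg}{\mathrm{gfg}}

\title{A short proof that good-for-games Rabin automata\\ measure the memory of Muller games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casares, Colcombet and Lehtinen proved that the memory required by games with a given Muller winning condition equals the least number of states of a good-for-games Rabin automaton for that condition. Their proof rests on the memory formula of Dziembowski, Jurdzi\'nski and Walukiewicz. We give a short proof that assumes no earlier result and yields the formula as well. The automaton is obtained by taking unions of smaller ones. Its optimality is witnessed by a game that the existential player wins by repeating her opponent's last choice. We also give an elementary proof of the exponential gap between good-for-games and deterministic Rabin automata, and show that it already occurs with two good-for-games states.
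\end{abstract}

\section{Introduction}

\textbf{Games and memory.}
Two players, Exist and Univ, build an infinite path in a finite graph whose edges carry letters. Exist wins if the resulting word belongs to a fixed language~$L$. To win she may have to remember something about the past. The number of memory states that suffices in all the games she can win is written $\mem(L)$.

\medskip\noindent\textbf{Muller conditions.}
For a Muller language, membership of a word depends only on which letters recur in it. Dziembowski, Jurdzi\'nski and Walukiewicz~\cite{DJW97} computed $\mem(L)$ for these languages, by alternating sums and maxima along the Zielonka tree~\cite{Zie98}.

\medskip\noindent\textbf{Good-for-gameness.}
An automaton is good-for-games (GFG) if its non-determinism can be resolved while the input is being read~\cite{HP06}. Let $\gfg(L)$ be the least number of states of a GFG Rabin automaton for~$L$. The main theorem of Casares, Colcombet and Lehtinen~\cite{CCL22} is that $\mem(L)=\gfg(L)$ for every Muller language. Their proof has three ingredients: the positionality of Rabin games, an automaton whose runs are analysed as walks in the Zielonka tree, and the lower bound of~\cite{DJW97}. The first and the third are quoted, and the third is the only link from memory back to automata.

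\begin{quote}
Question: How little is needed to prove $\mem(L)=\gfg(L)$ from the definitions?
\end{quote}

\paragraph*{Contributions.}
\begin{enumerate}
\item We prove the equality from the definitions, together with the polynomial-time construction of a minimal automaton (Theorem~\ref{thm:main}). Two choices make the proof short.

For the automaton, we allow \emph{every} transition. Automata for subalphabets can then be combined by taking the union of their states and of their Rabin pairs, with at most one new pair. There is no need to number the leaves of the Zielonka tree, to navigate between them, or to remove duplicated transitions afterwards.

For the lower bound, we use a \emph{fooling clique}: a labelled complete graph in which closed walks are accepting and sets of edges with a common target are rejecting. Such cliques combine by disjoint union. In the associated game, Exist wins by copying Univ, and Univ beats a small memory by repeating a single choice.

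\item We reprove and strengthen the succinctness theorem of~\cite{CCL22} (Theorem~\ref{thm:gap}). That theorem separates $\lfloor n/2\rfloor$ GFG states from $1.116^n$ deterministic states over $n$ letters, using an intersection theorem from~\cite{MR14}. A union bound gives $1.189^n$, and also an exponential separation with only two GFG states.
\end{enumerate}

\noindent\textbf{Related work.}
The equality is due to~\cite{CCL22} and the formula to~\cite{DJW97}. The later treatment in~\cite{CCFL24} also obtains minimality from~\cite{DJW97}. The upper bound on memory has been reproved with universal graphs~\cite{CO25}, and memory-optimal strategies have been obtained from rankings~\cite{HJP26}.

Several ideas below are borrowed. Section~\ref{sec:product} is classical and is included for completeness. Our automaton is that of~\cite{CCL22} in a more permissive form, and its resolver is the round robin used by the strategies of~\cite{Zie98,DJW97}. Building a hard game from the branches of a pruned Zielonka tree goes back to~\cite{DJW97}; see also Horn~\cite{Hor09}, where Exist repeatedly descends a cropped Zielonka DAG. The vertices of our clique correspond to such branches. We have not seen the clique formulation or the copying strategy elsewhere. The name alludes to the fooling sets used for automata on finite words~\cite{Bir92}.

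As for succinctness, Casares~\cite{Cas22} gave Muller languages over $n$ letters with memory $2$ that require $n$ deterministic Rabin states. Outside the $\omega$-regular languages, Kozachinskiy~\cite{Koz22} separated memory $2$ from infinite chromatic memory.

\medskip\noindent\textbf{Structure of this document.}
Section~\ref{sec:def} fixes the vocabulary and Section~\ref{sec:main} contains the whole proof of the main theorem. Section~\ref{sec:gap} treats succinctness, and Section~\ref{sec:conclusion} sums up.

\section{Definitions}\label{sec:def}

\textbf{Notations.}
Alphabets are finite, $\ee$ is the empty word, and $\Inf(w)$ is the set of letters occurring infinitely often in~$w$. The models of games and automata are those of~\cite{CCL22}.

\subsection{Games and memory}

\textbf{Games.}
An \emph{$L$-game}, for $L\subseteq\Gamma^\omega$, has a finite set $V$ of positions, each owned by Exist or by Univ, an initial position $x_0$, and a set of moves $E\subseteq V\times(\Gamma\cup\{\ee\})\times V$. Every position has an outgoing move, and no cycle consists of $\ee$-moves only. The owner of the current position chooses the next move, and Exist wins the resulting play if the word it spells is in~$L$. A strategy is \emph{positional} if its choices depend only on the current position.

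\medskip\noindent\textbf{Winning conditions.}
A \emph{Muller condition} is a family $\F$ of non-empty subsets of $\Gamma$. Its members are called \emph{accepting}. All other subsets, \emph{including $\emptyset$}, are \emph{rejecting}. The associated \emph{Muller language} consists of the words $w$ such that $\Inf(w)$ is accepting. Adding or removing a finite prefix does not affect membership.

A \emph{Rabin condition} is a Muller condition given by pairs $(G,R)$ of disjoint sets: a set is accepting if, for some pair, it meets $G$ and avoids~$R$. A pair that accepts $X\cup Y$ also accepts whichever of $X,Y$ meets~$G$. Hence:
\begin{equation}\label{eq:union}
\text{for a Rabin condition, the union of two rejecting sets is rejecting.}
\end{equation}

\noindent\textbf{Memory structures.}
A \emph{memory structure} for a game consists of a set $M$ with an initial element, an update function $\mu\colon M\times E\to M$, and a function $\sigma$ that selects a move $\sigma(p,x)$ out of $x$ for each $p\in M$ and each position $x$ of Exist. It defines a strategy: Exist applies $\mu$ after every move and plays according to~$\sigma$. We write $\mem(L)$ for the least positive integer $n$ such that, in every $L$-game she wins, Exist has a winning strategy of this form with $|M|\le n$.

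\subsection{Automata and resolvers}

A \emph{Rabin automaton} over $\Gamma$ has a finite set $Q$ of states, a non-empty set of initial states, and transitions $(q,a,c,q')$, where $a\in\Gamma$ is the letter read and $c$ is a colour. A run from an initial state is \emph{accepting} if its colours satisfy a given Rabin condition. The automaton recognises the words that have an accepting run. It is \emph{deterministic} if it has one initial state and exactly one transition for each state and letter.

A \emph{resolver} chooses an initial state, and then chooses each transition as a function of the letters read so far, the current one included. It must produce an accepting run on every word that the automaton recognises. The automaton is \emph{GFG} if it has a resolver.

\subsection{The children of a set of letters}

Fix a Muller condition over $\Gamma$. The \emph{status} of a set is whether it is accepting or rejecting. The \emph{children} of $C\subseteq\Gamma$ are the maximal subsets of $C$ whose status differs from that of~$C$. They are pairwise incomparable proper subsets of $C$, and by definition:
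\begin{equation}\label{eq:child}
\text{a subset of $C$ that is contained in no child of $C$ has the status of $C$.}
\end{equation}
An accepting set has at least one child, since $\emptyset$ is rejecting. If $D_1,\dots,D_k$ are the children of $C$, put
\[
m(C)=\begin{cases}
1 & \text{if } k=0,\\
\max_i m(D_i) & \text{if $k\ge1$ and $C$ is rejecting,}\\
\sum_i m(D_i) & \text{if $C$ is accepting.}
\end{cases}
\]
Unfolding the child relation from $\Gamma$ gives the \emph{Zielonka tree}, and $m(\Gamma)$ is the number defined in~\cite{DJW97}. Some authors omit the leaves labelled $\emptyset$, which does not change this number.

\section{Minimal GFG Rabin automata have as many states as Muller games need memory}\label{sec:main}

\begin{theorem}[\cite{CCL22,DJW97}]\label{thm:main}
Every Muller language $L\subseteq\Gamma^\omega$ satisfies $\mem(L)=\gfg(L)=m(\Gamma)$. A minimal GFG Rabin automaton for $L$ can be computed in polynomial time from the Zielonka tree.
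\end{theorem}

The three subsections prove, in order, the three inequalities
\[
\mem(L)\;\le\;\gfg(L)\;\le\;m(\Gamma)\;\le\;\mem(L).
\]

\subsection{An automaton provides a memory}\label{sec:product}

We start with the positionality of Rabin games~\cite{Kla94,Zie98}. The proof we recall is the induction on moves of~\cite{GZ05,Kop06}.

\begin{lemma}\label{lem:positional}
In a game with a Rabin condition, either Exist has a positional winning strategy or Univ has a winning strategy.
\end{lemma}

\begin{proof}
We use induction on the number of moves. If Exist never has a choice, then either her only strategy wins or Univ can produce a play that she loses. Otherwise, split the moves out of some position $v$ of Exist into two non-empty parts, and let $\G_1,\G_2$ be the games that keep only one part. A positional winning strategy of Exist in either game also wins the original one. So we may assume that Univ wins both, with strategies $\tau_1,\tau_2$. If some $\tau_i$ never lets the play reach $v$, it wins the original game.

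Otherwise, as prefixes are irrelevant, Univ wins each $\G_i$ from $v$, with some strategy $\tau'_i$. He follows $\tau_1$ until $v$ is reached, and wins if this never happens. From then on he cuts the play at the visits to $v$, and assigns each piece to $\G_1$ or $\G_2$ according to its first move. He plays so that the concatenation of the pieces assigned to $\G_i$ follows~$\tau'_i$. At least one concatenation is infinite, and each infinite one is won by Univ. So he wins by~\eqref{eq:union}.
\end{proof}

\begin{proposition}[\cite{CCL22}]\label{prop:product}
If $L$ is recognised by a GFG Rabin automaton with state set $Q$, then $\mem(L)\le|Q|$.
\end{proposition}

\begin{proof}
Let $\G$ be an $L$-game won by Exist and let $q_0$ be the initial state chosen by a resolver. Form the usual product game~\cite{HP06}, which starts in $(x_0,q_0)$ and uses the Rabin condition of the automaton.
\begin{itemize}
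\item At $(x,q)\in V\times Q$, the owner of $x$ picks a move $e$ out of $x$ and goes to $(e,q)$ by an $\ee$-move.
\item At $(e,q)$, with $e=(x,a,x')$, Exist picks a transition $(q,a,c,q')$ and goes to $(x',q')$ with colour~$c$. If there is none, she is trapped in a loop with a new colour, and loses. If $a=\ee$, she simply goes to $(x',q)$ by an $\ee$-move.
\end{itemize}
Exist wins this game by following her winning strategy in $\G$ and the resolver. By Lemma~\ref{lem:positional} she has a positional winning strategy. Take $Q$ as memory, with initial element~$q_0$. Let $\sigma(q,x)$ be the move $e$ that this strategy picks at $(x,q)$, and let $\mu(q,e)$ be the state it goes to from $(e,q)$, or $q$ if it is trapped there. Every play of $\G$ following this memory structure lifts to a winning play of the product. Its word therefore has an accepting run, and lies in~$L$.
\end{proof}

\subsection{An automaton with \texorpdfstring{$m(\Gamma)$}{m} states}

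A \emph{full automaton} over $C$ is a non-empty finite set $Q$ together with a family of pairs $(G,S)$, where $G\subseteq S\subseteq Q\times C\times Q$. All states are initial and all triples in $Q\times C\times Q$ are transitions. A run is accepting if, for some pair, it eventually stays in $S$ and visits $G$ infinitely often.

This is a Rabin automaton: each transition is its own colour, and $(G,S)$ stands for the Rabin pair formed by $G$ and the complement of~$S$. Any map $r\colon C^*\to Q$ induces a run on each word $a_0a_1\dots$, through the states $r(\ee),r(a_0),r(a_0a_1),\dots$

\begin{proposition}\label{prop:automaton}
For every $C\subseteq\Gamma$ there are a full automaton over $C$ with $m(C)$ states and a map $r$ such that:
\begin{enumerate}
\item[(i)] every accepting run reads a word of $L$;
\item[(ii)] on every word of $L\cap C^\omega$, the run induced by $r$ is accepting.
\end{enumerate}
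In particular, $\gfg(L)\le m(\Gamma)$.
\end{proposition}

\begin{proof}
We use induction on $|C|$. If $C$ has no child, all its subsets are rejecting, and we take one state and no pair. Otherwise let $D_1,\dots,D_k$ be its children, with indices read modulo~$k$. Let $\A_i$ be the automaton for $D_i$, with states $Q_i$ and map~$r_i$. The new automaton has state set $\bigcup_iQ_i$ and keeps all the pairs of all the~$\A_i$.
\begin{itemize}
\item If $C$ is rejecting, we let the $Q_i$ overlap, by naming states so that $Q_i=\{1,\dots,m(D_i)\}$.
\item If $C$ is accepting, we make the $Q_i$ disjoint and add one pair:
\[
G=\bigcup_i\, Q_i\times(C\setminus D_i)\times Q_{i+1},\qquad
S=G\cup\bigcup_i\, Q_i\times D_i\times Q_i .
\]
\end{itemize}
In both cases there are $m(C)$ states.

(i) A run accepted by a pair of $\A_i$ ends with an accepting run of $\A_i$, so it reads a word of~$L$. A run over $w$ accepted by the new pair eventually goes round $Q_1,\dots,Q_k$ forever, passing from $Q_i$ to $Q_{i+1}$ on a letter outside~$D_i$. So $\Inf(w)$ is contained in no $D_i$, and it is accepting by~\eqref{eq:child}.

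(ii) The map $r$ works in phases of types $1,2,\dots,k,1,2,\dots$ A phase of type $i$ starts in $r_i(\ee)$ and applies $r_i$ to the letters read since the phase began, as long as they lie in~$D_i$. The first letter outside $D_i$ ends the phase and takes the run to $r_{i+1}(\ee)$.

Let $w\in L\cap C^\omega$. If a phase of type $i$ lasts forever, it reads a word of $L\cap D_i^\omega$, and a pair of $\A_i$ accepts the run. If every phase ends, the accepting set $\Inf(w)$ is contained in no $D_i$, so $C$ is accepting by~\eqref{eq:child}. The new pair is then present and accepts the run: all its transitions are in $S$, and each phase ends with one in~$G$.
\end{proof}

The construction takes one step per node of the Zielonka tree and creates one pair per accepting node. Each pair involves at most $m(\Gamma)^2|\Gamma|$ transitions, and $m(\Gamma)$ is at most the number of leaves. So it runs in polynomial time.

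\subsection{A game that needs \texorpdfstring{$m(\Gamma)$}{m} memory states}

\begin{definition}
A \emph{fooling clique} is a non-empty finite complete directed graph without loops, with a non-empty label $\lambda(x,y)\subseteq\Gamma$ on each edge $(x,y)$, such that:
\begin{enumerate}
\item[(a)] along any closed walk of positive length, the union of the labels is accepting;
\item[(b)] on any set of edges with a common target, the union of the labels is rejecting.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:game}
If there is a fooling clique with vertex set $X$, then $\mem(L)\ge|X|$.
\end{lemma}

\begin{proof}
We may assume $|X|\ge2$. Exist owns a single position $v$, which is initial. In each round she moves from $v$ to some $x\in X$, and Univ then moves to a position $(x,y)$ with $y\ne x$; both are $\ee$-moves. The play returns to $v$ along a path that spells the letters of $\lambda(x,y)$.

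Exist wins by always choosing the vertex $y$ that Univ named in the previous round. The chosen edges then form an infinite walk. Those that recur are the edges of a closed walk, so (a) applies.

A memory structure with fewer than $|X|$ states selects fewer than $|X|$ different moves at~$v$. So there is a vertex $y$ that Exist never chooses. Univ names this $y$ in every round, and wins by~(b).
\end{proof}

\begin{lemma}\label{lem:clique}
For every $C\subseteq\Gamma$ there is a fooling clique with $m(C)$ vertices whose labels are subsets of~$C$.
\end{lemma}

\begin{proof}
We use induction on $|C|$. If $C$ has no child, take a single vertex. Otherwise let $X_1,\dots,X_k$ be the cliques for its children $D_1,\dots,D_k$. If $C$ is rejecting, take the largest~$X_i$. If $C$ is accepting, take their disjoint union, and \emph{label by $D_j$ every edge that enters $X_j$ from outside}. Such edges exist only when $k\ge2$, and then the $D_j$ are non-empty because they are incomparable.

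(a) A closed walk inside one $X_i$ is covered by induction. Any other closed walk enters two different parts $X_i$ and $X_j$. The union of its labels then contains $D_i\cup D_j$, so it lies in no child and is accepting by~\eqref{eq:child}.

(b) All edges with target $y\in X_j$ have labels contained in~$D_j$. A set of such edges that all start in $X_j$ is covered by induction. For any other set, the union of the labels is exactly $D_j$, which is rejecting.
\end{proof}

Lemmas~\ref{lem:game} and~\ref{lem:clique} give $m(\Gamma)\le\mem(L)$, which completes the proof of Theorem~\ref{thm:main}.

\begin{example}
Take the condition $\{\{a,b\},\{a,c\},\{b\}\}$ used as an example in~\cite{CCL22}. The rejecting set $\{a,b,c\}$ has children $\{a,b\}$ and $\{a,c\}$. The first has the single child $\{a\}$, and the second has children $\{a\}$ and~$\{c\}$. The automaton has states $1,2$ and two pairs:
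\begin{align*}
G&=\{(1,b,1)\}, & S&=G\cup\{(1,a,1)\},\\
G'&=\{(1,c,2),(2,a,1)\}, & S'&=G'\cup\{(1,a,1),(2,c,2)\}.
\end{align*}
The clique with $\lambda(2,1)=\{a\}$ and $\lambda(1,2)=\{c\}$ shows that it is minimal.
\end{example}

\section{Two GFG states can replace exponentially many deterministic ones}\label{sec:gap}

The first item below implies the succinctness theorem of~\cite{CCL22}.

\begin{theorem}\label{thm:gap}
Let $n$ be a positive multiple of $8$. There are Muller languages $L_1,L_2$ over $n$ letters such that:
\begin{enumerate}
\item $\gfg(L_1)=n/2$, and every deterministic Rabin automaton for $L_1$ has at least $2^{n/4}>1.189^n$ states;
\item $\gfg(L_2)\le2$, and every deterministic Rabin automaton for $L_2$ has at least $\lfloor(4/3)^{n/12}\rfloor$ states.
\end{enumerate}
\end{theorem}

The deterministic bounds come from the following special case of the colouring argument of~\cite{Cas22,CCL22}.

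\begin{lemma}\label{lem:det}
If $D_1,\dots,D_N$ are non-empty rejecting sets and $D_i\cup D_j$ is accepting for all $i\neq j$, then every deterministic Rabin automaton for the language has at least $N$ states.
\end{lemma}

\begin{proof}
Let the word $u_i$ list the letters of~$D_i$. The run on $u_i^\omega$ is rejecting, and it ends by repeating a loop that reads a power of~$u_i$. Let $q_i$ be a state on this loop. If $q_i=q_j$ with $i\ne j$, go to this state and alternate the two loops forever. The word read is in the language, but its only run is rejecting by~\eqref{eq:union}. So the $q_i$ are distinct.
\end{proof}

We keep $m(\Gamma)$ small by making few small sets rejecting. Let $t\ge2$, and let $\D$ be a family of non-empty, pairwise incomparable subsets of~$\Gamma$. The \emph{weight} of a set is the number of members of $\D$ it contains. Define
\[
\F(\D,t)=\{C\subseteq\Gamma : C\neq\emptyset,\ C\notin\D,\text{ and $C$ has weight at most } t\}.
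\]

\begin{lemma}\label{lem:weight}
For $\F(\D,t)$ we have $m(\Gamma)\le t$, with equality if some accepting set has weight~$t$.
\end{lemma}

\begin{proof}
The rejecting subsets of an accepting set $C$ are $\emptyset$ and the members of $\D$ contained in~$C$. If $C$ has weight $0$, its only child is $\emptyset$, so $m(C)=1$. The children of a member $D\in\D$ are accepting and have weight $0$, so $m(D)=1$. If $C$ has weight $s\ge1$, its children are $s$ members of $\D$, so $m(C)=s$. Finally, $m(\Gamma)$ is the largest value of $m$ on a maximal accepting set, or $1$ if there is none, and weight is monotone under inclusion.
\end{proof}

Write $n=4\ell$ and arrange the letters in $\ell$ rows of four. A \emph{transversal} takes one letter from each row, and a \emph{box} takes two. There are $4^\ell$ transversals and $6^\ell$ boxes, and each box contains $2^\ell$ transversals. The next lemma is a standard random construction of the kind used for cover-free families~\cite{EFF85}.

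\begin{lemma}\label{lem:code}
If $N\le4^\ell$ and $6^\ell\binom{N}{t+1}<2^{\ell(t+1)}$, there is a family of $N$ transversals of which no box contains more than~$t$.
\end{lemma}

\begin{proof}
Draw $N$ transversals uniformly without replacement. Any $t+1$ specified draws all fall in a specified box with probability at most $2^{-\ell(t+1)}$. Apply the union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\D$ be given by Lemma~\ref{lem:code}. The union of two distinct members of $\D$ lies in a box and is not itself a member, so it belongs to $\F(\D,t)$. By Lemma~\ref{lem:det}, deterministic Rabin automata for this condition need $N$ states. By Lemma~\ref{lem:weight} and Theorem~\ref{thm:main}, $t$ states suffice for a GFG one.

For item~2, take $t=2$ and $N=\lfloor(4/3)^{\ell/3}\rfloor$. Then $6^\ell\binom N3<6^\ell N^3\le 8^\ell$, as required.

For item~1, take $t=2\ell=n/2$ and $N=2^\ell$. Lemma~\ref{lem:code} applies because $\binom{N}{t+1}\le N^{t+1}/(t+1)!$ and
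\[
(2\ell+1)!=(2\cdot3)(4\cdot5)\cdots\bigl(2\ell\,(2\ell+1)\bigr)>6^\ell .
\]
It remains to make the GFG size exactly~$t$. Let $B$ be the union of the first $\ell/2$ rows, so that $|B|=t$, and add to $\D$ the $t$ sets $B\setminus\{b\}$ with $b\in B$. Each has at least three letters in the first row and none in the last. So it lies in no box and contains no transversal. The members of the enlarged family are therefore still incomparable, and unions of two of its transversals are still accepting. Now $B$ is accepting of weight $t$, so $m(\Gamma)=t$.
\end{proof}

\begin{remark}
A memory structure is \emph{chromatic} if its updates depend only on the letter of the move, and $\ee$-moves leave it unchanged. For a Muller language, the chromatic memory required equals the least size of a deterministic Rabin automaton~\cite[Theorem~28]{Cas22}. So $L_2$ needs at most two memory states, but exponentially many chromatic ones.
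\end{remark}

\section{Conclusion}\label{sec:conclusion}

For a Muller language $L$ over $\Gamma$, Section~\ref{sec:main} shows that four numbers coincide:
\begin{itemize}
\item the memory required by $L$-games;
\item the least number of states of a GFG Rabin automaton for $L$;
\item the number $m(\Gamma)$;
\item the largest number of vertices of a fooling clique.
\end{itemize}
The automaton and the clique follow the same recursion. At a rejecting set, the automata are superimposed and the largest clique is kept. At an accepting set, both are combined by disjoint union. Their sizes agree at every step, so each certifies that the other is optimal.

\end{document}
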